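\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Directed polymers with a defect line: a short proof]{Directed polymers with a defect line: a short proof of the free energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $1+1$ dimensional directed polymer in an i.i.d.\ environment, with an extra potential $u$ on the axis. Alexander and Y{\i}ld{\i}r{\i}m proved, by coarse graining and dependent percolation, that at small inverse temperature $\beta$ the quenched and annealed free energies nearly agree once $u$ exceeds a large multiple of $\beta$. We give a short, self-contained proof, which consists of summing over time a one-step inequality for the endpoint distribution. It shows that for small $\beta$ and all $u\geq 0$ the two free energies differ by at most $100\beta^4+20\beta^3u$, and that the quenched critical point lies in $[0,100\beta]$.
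\end{abstract}

\maketitle

\section{Introduction.}
\subsection{Physical Motivation}

Huse and Henley \cite{HH} introduced the directed polymer in a random environment to describe a domain wall moving among impurities. If the medium also contains an attractive line, the polymer may stay near the line or leave it in search of favorable impurities. Whether an arbitrarily weak line pins the polymer in $1+1$ dimensions was disputed in the physics literature: the numerical work of Kardar \cite{K} indicated a positive threshold, while Tang and Lyuksyutov \cite{TL} argued that there is none. Alexander and Y{\i}ld{\i}r{\i}m \cite{AY} proved that at high temperature the threshold is at most of the order of the inverse temperature. The purpose of this note is to give an elementary proof of their theorem.

\subsection{Mathematical Formulation and Results}

Let $S=\{S_j,j\geq0\}$ be simple symmetric random walk on $\mathbb Z$ started at $0$, with law $P$ and expectation $E$. The environment $\{v(i,x):i\geq1,\,x\in\mathbb Z\}$ has law $Q$ and consists of independent copies of a random variable $v$ with mean $0$ and variance $1$. We assume that
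\begin{equation}\label{expm}
\Lambda(\beta)=\log E^Q[e^{\beta v}]<\infty\quad\text{for all $\beta$ in a neighborhood of }0.
\end{equation}
For $\beta>0$ and $u\in\mathbb R$, the \emph{local time} and the \emph{quenched partition function} are
\[
L_N=\sum_{j=1}^N1_{S_j=0},\qquad
Z_N^{\beta,u,q}=E\Big[\exp\Big(\beta\sum_{j=1}^Nv(j,S_j)+\beta uL_N\Big)\Big],
\]
and the \emph{quenched free energy} and \emph{quenched critical point} are
\[
f^q(\beta,u)=\liminf_{N\to\infty}\frac1NE^Q[\log Z_N^{\beta,u,q}],\qquad
u_c^q(\beta)=\inf\{u:f^q(\beta,u)>f^q(\beta,0)\}.
\]
In \cite{AY}, where $\Lambda$ is finite everywhere, it is shown that this $\liminf$ is a limit and equals the almost sure limit of $N^{-1}\log Z_N^{\beta,u,q}$. Our $f^q$ is therefore the same as theirs. We make no use of this convergence, since our estimates hold for each finite $N$.

For $u\geq0$ the \emph{annealed free energy} is
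\[
f^a(\beta,u)=\lim_{N\to\infty}\frac1N\log E^Q[Z_N^{\beta,u,q}]=\Lambda(\beta)+\mathrm F(\beta u),
\quad\text{where}\quad
\mathrm F(\gamma)=\lim_{N\to\infty}\frac1N\log E[e^{\gamma L_N}].
\]
The last limit is computed in Lemma \ref{tilt}. Jensen's inequality gives $f^q\leq f^a$.

The following is the main theorem of \cite{AY}, in a slightly stronger form: the constant $K(\epsilon)$ is explicit, the range of $\beta$ does not depend on $\epsilon$, and $\beta u$ need not be small.

\begin{theorem}\label{main}
Assume \eqref{expm}. There is a $\beta_0>0$, depending only on the law of $v$, with the following property. Let $0<\epsilon<1$ and $K(\epsilon)=100/\epsilon$. If $0<\beta\leq\beta_0$ and $u\geq K(\epsilon)\beta$, then
\begin{equation}\label{samefree}
\Lambda(\beta)+\mathrm F(\beta u)\geq f^q(\beta,u)\geq\Lambda(\beta)+(1-\epsilon)\mathrm F(\beta u).
\end{equation}
Moreover, for $0<\beta\leq\beta_0$,
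\begin{equation}\label{crit}
0\leq u_c^q(\beta)\leq100\beta\leq K(\epsilon)\beta.
\end{equation}
\end{theorem}

The same argument bounds the difference of the free energies for every $u\geq0$.

\begin{theorem}\label{gapthm}
Assume \eqref{expm}. For $0<\beta\leq\beta_0$ and $u\geq0$,
\[
0\leq f^a(\beta,u)-f^q(\beta,u)\leq100\beta^4+20\beta^3u.
\]
\end{theorem}

For $u=0$ the order $\beta^4$ is correct, by a lower bound of Lacoin \cite{L} which we do not reprove. The upper bound of this order was obtained in \cite{L} for Gaussian disorder, by Watbled \cite{W} for infinitely divisible disorder, and in \cite{AY} in general. Nakashima \cite{N} found the sharp constant $1/6$ under an additional hypothesis on the disorder.

To our knowledge the only earlier proof of \eqref{samefree} is that of \cite{AY}, which refines a percolation argument of \cite{L}. It combines second moment estimates on boxes with stochastic domination for dependent fields and with Lipschitz percolation. The recent work of Berger and Nakajima \cite{BN}, on $1+2$ dimensions without a defect line, also proceeds by percolation. The proof below has no blocks and no percolation, and it uses no limit theorem or concentration inequality.

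Several of its ideas come from earlier work. The comparison of the increments of the log partition function with the endpoint overlap is due to Carmona and Hu \cite{CH1} and to Comets, Shiga and Yoshida \cite{CSY}. Lemma \ref{logR} is a version of an estimate in \cite{CSY}. Quadratic forms in the endpoint distribution, with a Green function as kernel, were used to prove localization by Carmona and Hu \cite{CH2}, and later in \cite{Y,JL}; a related ``log-energy'' appears in \cite{BN}. Controlling the overlap by a system of two replicas is the principle of Toninelli's replica coupling \cite{T}, which was brought to directed polymers in \cite{L} and which relies on interpolation in the disorder. What we add is the observation that the \emph{logarithm} of a suitable quadratic form gives this control through Jensen's inequality, for general disorder and in the presence of the defect line.

\section{Proof of Theorem \ref{main}.}
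\subsection{Proof Outline}

A change of measure first trades the defect line for a drift $\theta\approx\beta u$ toward the axis. This extracts the annealed free energy and leaves a partition function $W_N$ of mean one. At time $n$, the expected loss in $\log W_n$ is at most of order $\beta^2I_n$, where $I_n$ is the probability that two independent copies of the polymer end at the same site.

To control $I_n$ we follow the mean $G_n$ of $e^{-\kappa d}$, where $d$ is the distance between the two endpoints. When the copies meet, the shared disorder raises their weight by a fraction of about $\beta^2$, but their next step lowers $e^{-\kappa d}$ by about $\kappa$. For $\kappa=10\beta^2$ the second effect is the stronger, by enough to pay for the loss in $\log W_n$. When they are apart, one step increases the mean of $e^{-\kappa d}$ by a factor of at most $e^{\kappa^2+2\kappa\theta}$. Since $|\log G_n|\leq\log(n+1)$, the total loss per unit time is at most $\kappa^2+2\kappa\theta$.

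\subsection{Replacing the Defect Line by a Drift}

Fix $u\geq0$ and set
\[
\gamma=\beta u,\qquad\theta=1-e^{-\gamma}\in[0,1).
\]
Let $\tilde P$, with expectation $\tilde E$, be the law of the Markov chain started at $0$ with transition probabilities
\[
p(x,x\pm1)=\tfrac12(1\mp\theta\operatorname{sgn}x),\qquad\operatorname{sgn}0=0.
\]
This is the Doob transform associated with the homogeneous pinning model, and the formula for $\mathrm F$ below is classical (see \cite{G}). A time-inhomogeneous chain of this kind appears in \cite{AY}, in a lemma credited there to Varadhan. Define
\[
\xi(i,x)=e^{\beta v(i,x)-\Lambda(\beta)},\qquad
W_N=\tilde E\Big[\prod_{j=1}^N\xi(j,S_j)\Big],\qquad W_0=1.
\]

\begin{lemma}\label{tilt}
We have $\mathrm F(\gamma)=-\frac12\log(1-\theta^2)$, and for all $N\geq1$,
\begin{equation}\label{ZW}
Z_N^{\beta,u,q}\geq e^{Nf^a(\beta,u)-\gamma}\,W_N.
\end{equation}
\end{lemma}

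\begin{proof}
Put $\varphi=-\frac12\log(1-\theta^2)$, and let $D_N$ be the density of $\tilde P$ with respect to $P$ on paths of length $N$. Such a path has $(N-|S_N|)/2$ steps toward $0$, each contributing a factor $1+\theta$ to $D_N$. Its other $(N+|S_N|)/2$ steps each contribute $1-\theta$, except that the $L_N+1_{S_N\neq0}$ steps which start at $0$ contribute $1=(1-\theta)e^\gamma$. Hence
\[
e^{N\varphi}D_N=\Big(\frac{1-\theta}{1+\theta}\Big)^{|S_N|/2}e^{\gamma(L_N+1_{S_N\neq0})}.
\]
In particular
\begin{equation}\label{density}
e^{\gamma L_N}\geq e^{N\varphi-\gamma}D_N,\qquad\text{and}\qquad e^{\gamma L_N}=e^{N\varphi}D_N\ \text{ if }S_N=0.
\end{equation}
Using the first relation for the lower bound, and decomposing at the last visit to $0$ for the upper bound, we get
\[
e^{N\varphi-\gamma}\leq E[e^{\gamma L_N}]\leq\sum_{k=0}^NE[e^{\gamma L_k}1_{S_k=0}]
=\sum_{k=0}^Ne^{k\varphi}\tilde P(S_k=0)\leq(N+1)e^{N\varphi}.
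\]
Thus $\mathrm F(\gamma)=\varphi$. Inserting the first relation of \eqref{density} in the definition of $Z_N^{\beta,u,q}$ gives \eqref{ZW}.
\end{proof}

\subsection{Two One-Step Estimates}

Write $\xi=e^{\beta v-\Lambda(\beta)}$, so that $E^Q[\xi]=1$, and let
\[
b=b(\beta)=E^Q\Big[\frac{(\xi-1)^2}{\xi\wedge1}\Big]\,E^Q[\xi^{-2}].
\]
Since $E^Q[\xi^{-2}]\geq1$, we have $E^Q[\xi^2]\leq1+b$. As $\beta\to0$ we have $\Lambda(\beta)\sim\beta^2/2$, so $(\xi-1)/\beta\to v$ and $E^Q[\xi^{-2}]=e^{\Lambda(-2\beta)+2\Lambda(\beta)}\to1$. For small $\beta$ we also have $|\log\xi|\leq\beta(|v|+1)$, and therefore
\[
\frac{(\xi-1)^2}{\xi\wedge1}\leq\beta^2(|v|+1)^2e^{2\beta(|v|+1)}.
\]
By \eqref{expm} and dominated convergence, $b\sim\beta^2$. We choose $\beta_0\leq1/10$ so that $b\leq\frac54\beta^2$ and $\Lambda(\beta)\leq\beta^2$ for $0<\beta\leq\beta_0$. From now on $\beta$ is in this range, and
\begin{equation}\label{constants}
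\kappa=10\beta^2\in[8b,\tfrac1{10}],\qquad a=\kappa^2+2\kappa\theta=100\beta^4+20\beta^2\theta.
\end{equation}

The first estimate concerns one layer of the environment.

\begin{lemma}\label{logR}
Let $\nu$ be a finitely supported probability on $\mathbb Z$, let $\{\xi_x\}$ be independent copies of $\xi$, and let $R=\sum_x\nu(x)\xi_x$. Then
\[
E^Q[\log R]\geq-b\sum_x\nu(x)^2.
\]
\end{lemma}

\begin{proof}
Let $R^{(x)}$ be obtained from $R$ by replacing $\xi_x$ with $1$. It is independent of $\xi_x$, so $(1-\xi_x)/R^{(x)}$ has mean zero. Also $R\geq(\xi_x\wedge1)R^{(x)}$, and $E^Q[(R^{(x)})^{-2}]\leq E^Q[\xi^{-2}]$ by convexity of $t\mapsto t^{-2}$. Therefore
\[
E^Q\Big[\frac{1-\xi_x}{R}\Big]
=E^Q\Big[\frac{1-\xi_x}{R}-\frac{1-\xi_x}{R^{(x)}}\Big]
=\nu(x)\,E^Q\Big[\frac{(1-\xi_x)^2}{R\,R^{(x)}}\Big]\leq b\,\nu(x).
\]
It remains to note that $-\log R\leq R^{-1}-1=\sum_x\nu(x)(1-\xi_x)/R$.
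\end{proof}

The second estimate concerns one step of two independent copies of the chain. Let
\[
g(x,y)=e^{-\kappa|x-y|},\qquad\bar g(x,y)=\sum_{x',y'}p(x,x')p(y,y')g(x',y').
\]

\begin{lemma}\label{kernel}
If $\theta\leq1/2$, then for all $n\geq1$ and $x,y\in\mathbb Z$,
\[
E^Q[\xi(n,x)\xi(n,y)]\,\bar g(x,y)\leq e^a\big(g(x,y)-3b\,1_{x=y}\big).
\]
\end{lemma}

\begin{proof}
Suppose $x\neq y$, say $x>y$. The expectation on the left is then $1$. For every $z$ and either sign,
\[
\sum_{z'}p(z,z')e^{\pm\kappa(z'-z)}\leq(1+\theta\tanh\kappa)\cosh\kappa\leq e^{\theta\kappa+\kappa^2/2}=e^{a/2}.
\]
Since $g(x',y')\leq e^{-\kappa(x'-y')}=g(x,y)e^{-\kappa(x'-x)}e^{\kappa(y'-y)}$, it follows that $\bar g(x,y)\leq e^ag(x,y)$.

Suppose $x=y$. The two copies step in opposite directions with probability at least $(1-\theta^2)/2\geq3/8$. By \eqref{constants} we have $1-e^{-2\kappa}\geq2\kappa-2\kappa^2\geq\frac43\kappa$, so
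\[
\bar g(x,x)\leq1-\tfrac38(1-e^{-2\kappa})\leq1-\tfrac12\kappa\leq1-4b.
\]
The left side in the lemma is thus at most $(1+b)(1-4b)\leq1-3b\leq e^a(1-3b)$.
\end{proof}

\subsection{Summing Over Time}

\begin{proposition}\label{key}
For all $N\geq1$,
\[
E^Q[\log W_N]\geq-aN-\log(N+2).
\]
\end{proposition}

\begin{proof}
If $\theta>1/2$, Jensen's inequality under $\tilde P$ already gives $E^Q[\log W_N]\geq-\Lambda(\beta)N\geq-\beta^2N\geq-aN$. So assume $\theta\leq1/2$.

Let $\mathcal F_n$ be generated by $\{v(i,x):i\leq n,\,x\in\mathbb Z\}$. For $n\geq1$ define
\[
\nu_n(x)=\frac1{W_{n-1}}\tilde E\Big[\prod_{j=1}^{n-1}\xi(j,S_j)\,1_{S_n=x}\Big],\qquad
R_n=\frac{W_n}{W_{n-1}}=\sum_x\nu_n(x)\xi(n,x),
\]
\[
I_n=\sum_x\nu_n(x)^2,\qquad G_n=\sum_{x,y}\nu_n(x)\nu_n(y)g(x,y).
\]
Here $\nu_n$ is an $\mathcal F_{n-1}$-measurable probability carried by $n+1$ sites, so
\begin{equation}\label{Gbounds}
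\frac1{n+1}\leq I_n\leq G_n\leq1.
\end{equation}
Also $|\log R_n|\leq\max_{|x|\leq n}|\log\xi(n,x)|$, so all logarithms below are integrable. Lemma \ref{logR}, applied conditionally on $\mathcal F_{n-1}$, gives
\begin{equation}\label{loss}
E^Q[\log R_n]\geq-b\,E^Q[I_n].
\end{equation}

By the Markov property, $R_n\nu_{n+1}(x')=\sum_x\nu_n(x)\xi(n,x)p(x,x')$, and hence
\[
R_n^2G_{n+1}=\sum_{x,y}\nu_n(x)\nu_n(y)\,\xi(n,x)\xi(n,y)\,\bar g(x,y).
\]
Using Lemma \ref{kernel} and then $G_n\leq1$, we obtain
\[
E^Q[R_n^2G_{n+1}\mid\mathcal F_{n-1}]\leq e^a(G_n-3bI_n)\leq e^aG_n(1-3bI_n)\leq G_n\,e^{a-3bI_n}.
\]
Now take logarithms and expectations. The conditional Jensen inequality and \eqref{loss} yield
\begin{align*}
2E^Q[\log R_n]+E^Q[\log G_{n+1}]
&\leq E^Q[\log G_n]+a-3b\,E^Q[I_n]\\
&\leq E^Q[\log G_n]+a+3E^Q[\log R_n].
\end{align*}
That is,
\[
E^Q[\log R_n]\geq-a+E^Q[\log G_{n+1}]-E^Q[\log G_n].
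\]
We sum over $1\leq n\leq N$. The left sides add up to $E^Q[\log W_N]$, the right sides telescope, and \eqref{Gbounds} gives $\log G_{N+1}-\log G_1\geq-\log(N+2)$.
\end{proof}

\subsection{Final Steps}

By \eqref{ZW}, Proposition \ref{key} and the bound $f^q\leq f^a$, for all $u\geq0$ we have
\begin{equation}\label{gap}
0\leq f^a(\beta,u)-f^q(\beta,u)\leq a=100\beta^4+20\beta^2\theta.
\end{equation}
It remains to compare $a$ with $\mathrm F(\gamma)$. Lemma \ref{tilt} gives $\mathrm F(0)=0$ and $\mathrm F'(\gamma)=\theta/(1+\theta)\geq\theta/2$, while $\frac{d}{d\gamma}(\gamma\theta)=\theta+\gamma e^{-\gamma}\leq2\theta$. Therefore
\[
\mathrm F(\gamma)\geq\tfrac14\gamma\theta.
\]
Suppose $u\geq K(\epsilon)\beta$, that is, $100\beta^2\leq\epsilon\gamma$. Since $100\beta^2\leq1$, we have $\theta\geq1-e^{-100\beta^2}\geq50\beta^2$, and so
\[
a\leq22\beta^2\theta\leq\tfrac{22}{100}\,\epsilon\gamma\theta\leq\epsilon\,\mathrm F(\gamma).
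\]
With \eqref{gap} this proves \eqref{samefree}.

For such $u$ we have $\mathrm F(\beta u)>0$, so \eqref{samefree} shows that $f^q(\beta,u)>\Lambda(\beta)=f^a(\beta,0)\geq f^q(\beta,0)$. Thus $u_c^q(\beta)\leq100\beta/\epsilon$, and we may let $\epsilon\uparrow1$. Finally, $Z_N^{\beta,u,q}\leq Z_N^{\beta,0,q}$ for $u\leq0$, so $u_c^q(\beta)\geq0$. This proves \eqref{crit}.\qed

\section{Proof of Theorem \ref{gapthm}.}

Inequality \eqref{gap} was proved for every $u\geq0$, and $\theta=1-e^{-\beta u}\leq\beta u$.\qed

\end{document}
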